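\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Lie}{\mathbf{Lie}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ad}{\operatorname{ad}}

\title{The Peiffer commutator and Whitehead's asphericity question for algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A presentation is aspherical when the kernel of its free precrossed module is the Peiffer commutator. We characterize the subpresentations of aspherical presentations of Lie algebras over any field: they are exactly the presentations whose Jacobian becomes injective over some quotient. The main construction kills a finitely generated perfect subalgebra by adding as many generators as relators. It applies to Lie, Leibniz, associative, commutative and Poisson algebras over any commutative ring, and yields in each case finite counterexamples to Whitehead's question and non-singular systems of equations with no solution.
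\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Let $k$ be a non-zero commutative ring, and let $\C$ be a variety of $k$-modules equipped with a finite set $\Omega$ of bilinear products, containing the opposite of each of its members. The objects of $\C$ will be called \emph{algebras}; units are not part of the structure. We assume the following:
\begin{itemize}
\item[(O)] for all $*,\circ\in\Omega$, the term $(x*y)\circ z$ is identically equal to a linear combination of terms $x\circ'(y\circ''z)$ and $y\circ'(x\circ''z)$, with $\circ',\circ''\in\Omega$;
\item[(S)] $\C$ contains every $k$-module with zero products, and it contains $A\otimes_k k[\epsilon]/(\epsilon^2)$ whenever it contains $A$.
\end{itemize}
Lie, Leibniz, associative, commutative and Poisson algebras are examples, as are rings. We write $A^2$ for the span of all products in $A$, and call $A$ \emph{perfect} if $A=A^2$. Coproducts are denoted by $+$, and the kernel of a morphism $f$ by $K[f]$.

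A \emph{precrossed module} over an algebra $B$ is an algebra $M$ with an action of $B$ and an equivariant morphism $\partial\colon M\to B$. It is a \emph{crossed module} if the Peiffer elements
\[
m\circ m'-\partial(m)\circ m' \qquad (m,m'\in M,\ \circ\in\Omega)
\]
vanish. The $B$-stable ideal they generate is the \emph{Peiffer commutator} $\langle M,M\rangle$, and $M/\langle M,M\rangle$ is the reflection of $M$ into crossed modules \cite{CMM}. Cigoli, Duvieusart, Gran and Mantovani \cite{CDGM} used this commutator to describe central extensions of precrossed modules, and obtained Hopf formulas and a Stallings--Stammbach sequence. They work in semi-abelian categories satisfying a condition (UA). This holds for groups, and also for $\C$, which is a category of interest in the sense of \cite{Or}.

The oldest use of Peiffer elements concerns presentations. A \emph{presentation} $\cP=(X\mid R)$ consists of a set $X$ and a family $R$ of elements of the free algebra $F=F(X)$. It presents $A=F/N$, where $N$ is the ideal generated by $R$. The \emph{linear part} of a relator is its class in $F/F^2\cong k^{(X)}$. Let $\partial\colon M\to F$ be the free precrossed module on generators $e_r$, with $\partial(e_r)=r$ for $r\in R$. Then $C=M/\langle M,M\rangle$ is the free crossed module on these generators, and there is a short exact sequence
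\begin{equation}\label{pi}
0\longrightarrow \pi(\cP)=\frac{K[\partial]}{\langle M,M\rangle}\longrightarrow C\longrightarrow N\longrightarrow 0 .
\end{equation}
The presentation is \emph{aspherical} if $\pi(\cP)=0$, that is, if every identity among its relators is a Peiffer identity. For groups, $\pi(\cP)$ is the second homotopy group of the presentation complex \cite{BH}; the homotopy theory of Lie presentations was developed by Ellis \cite{El}. A \emph{subpresentation} is obtained by keeping some of the generators, and some of the relators written in them. Whitehead's question \cite{Wh} then reads:
\begin{center}
\emph{is every subpresentation of an aspherical presentation aspherical?}
\end{center}

For groups, Conduch\'e \cite{Co} approached it through Peiffer commutators, and it is treated as open in the recent papers \cite{BM,Iv}. The answer is positive for pro-$p$ and prounipotent presentations \cite{Mk}. Since the calculus of \cite{CDGM} is the same for groups and for algebras, one would like to know what happens in $\C$, and more precisely which presentations lie inside an aspherical one.

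For Lie algebras over a field we answer this completely. Let $\cP$ present $\fg$. In the enveloping algebra $U(F)=k\langle X\rangle$, each $r\in F$ can be uniquely written as $r=\sum_x(\partial r/\partial x)\,x$. A morphism $\varphi\colon\fg\to\fh$ thus gives a map of free left $U(\fh)$-modules, the \emph{Jacobian}
\[
J_\varphi\colon U(\fh)^{(R)}\longrightarrow U(\fh)^{(X)},\qquad e_r\longmapsto\sum_x\varphi\Big(\frac{\partial r}{\partial x}\Big)e_x .
\]
For $\fh=0$ this is the map taking each relator to its linear part. If $\cP$ lies in an aspherical presentation, then some $J_\varphi$ is injective. In the next section we prove that \emph{this linear condition is also sufficient} (Theorem \ref{main}).

In the third section we characterize, for every $\C$, the subpresentations of finite aspherical presentations of the zero algebra (Theorem \ref{finite}). It follows that Whitehead's question has a negative answer in each of the categories of algebras given as examples of (UA) in \cite{CDGM}. In the fourth section the Hopf formula is used to show that such subpresentations can have homology in arbitrarily high degree. The last section concerns the Kervaire--Laudenbach problem on equations.

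Lemma \ref{cons} below is the Lie counterpart of a theorem of Gersten \cite{Ge} and Howie--Schneebeli \cite{HS}, and the last assertion of Theorem \ref{main} corresponds to results of Adams \cite{Ad} and Howie \cite{Ho2}. The singular matrix attached to a perfect object in Lemma \ref{operators} is also familiar from group theory; the point here is to use it as a system of relators. Mikhailov's recent note \cite{Mi} on asphericity refers to Ellis's work as well. We have not been able to compare its statements with ours, and it may contain a counterexample of Lie type, so no priority is claimed for the mere existence of one. We prove nothing about Whitehead's question for groups.

\section{Main result}

An \emph{$A$-module} is an algebra $V$ with zero products on which $A$ acts, so that $V\rtimes A$ lies in $\C$. By (S), examples are any $k$-module with the trivial action, and the $k$-module underlying $A$ with the adjoint action.

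\begin{lemma}\label{test}
Let $\cP$ present $A$, and let $(v_r)_{r\in R}$ be elements of an $A$-module $V$. There is an $F$-equivariant morphism of algebras $\theta\colon C\to V$ with $\theta(e_r)=v_r$ for all $r$.
\end{lemma}

\begin{proof}
Let $F$ act componentwise on $N\times V$, and put $\partial(n,v)=n$. As $N$ acts trivially on $V$, this is a crossed module. By freeness there is a morphism $C\to N\times V$ sending $e_r$ to $(r,v_r)$, and $\theta$ is its second component.
\end{proof}

For Lie algebras over a field we need two classical facts. The first is the Shirshov--Witt theorem, that subalgebras of free Lie algebras are free \cite{Re}. The second \cite[Chapter VII]{HiS} is that, for an ideal $N$ of a Lie algebra $E$, the rule $n\mapsto 1\otimes n$ induces an embedding of $U(E/N)$-modules
\begin{equation}\label{magnus}
N/N^2\hookrightarrow U(E/N)\otimes_{U(E)}I(E),
\end{equation}
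where $I(E)$ is the augmentation ideal of $U(E)$. They give the second part of the following lemma, which is well known.

\begin{lemma}\label{linear}
\begin{enumerate}
\item If $\cP$ presents the zero algebra, then $\pi(\cP)$ is the kernel of the surjection $k^{(R)}\to k^{(X)}$ given by the linear parts.
\item If $\C=\Lie_k$, with $k$ a field, and $\cP$ presents $\fg$, then $\pi(\cP)\cong K[J_{1_\fg}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $N$ is a free algebra, so that \eqref{pi} splits. By the Peiffer identity, all products of $\pi(\cP)$ with $C$ vanish. Hence $C\cong\pi(\cP)\times N$, and $\pi(\cP)$ is the kernel of $C/C^2\to N/N^2$.

The Peiffer identity also shows that $N$ acts trivially on $C/C^2$. The classes of the $e_r$ therefore generate $C/C^2$ over $k$ in the first case, and over $U(\fg)$ in the second. They form a basis, by Lemma \ref{test} applied to a free module. Finally, $N/N^2=k^{(X)}$ in the first case, while in the second \eqref{magnus} embeds $N/N^2$ in $U(\fg)^{(X)}$ by $n\mapsto(\partial n/\partial x)_x$.
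\end{proof}

Let now $P$ be a perfect algebra generated by $p_1,\dots,p_n$, and put $\Lambda=\{1,\dots,n\}\times\Omega$. Given a morphism $P\to E$ and $\alpha=(i,\circ)\in\Lambda$, we write $T_\alpha$ for the linear operator $z\mapsto p_i\circ z$ on $E$. For an ideal $K$ of $P$, the span of the products of elements of $P$ with elements of $K$ is denoted by $[K,P]$.

\begin{lemma}\label{operators}
\begin{enumerate}
\item There are non-commutative polynomials $a_{\alpha\beta}$ in the $T_\gamma$, without constant term, such that for every morphism $P\to E$ one has
\begin{equation}\label{syzygy}
T_\beta=\sum_{\alpha\in\Lambda}T_\alpha a_{\alpha\beta}\qquad(\beta\in\Lambda)
\end{equation}
as operators on $E$.
\item Every element of $[K,P]$ has the form $\sum_\alpha T_\alpha b_\alpha$ with $b_\alpha\in K$. In particular, every element of $P$ has this form with $b_\alpha\in P$.
\end{enumerate}
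\end{lemma}

\begin{proof}
Let $\mu$ be a monomial of length $\ell$ in the $p_i$, and $\circ\in\Omega$. By (O) and induction on $\ell$, the operator $\mu\circ(-)$ is a linear combination of words of length $\ell$ in the $T_\gamma$, with coefficients independent of $E$.

Since $P$ is perfect, each $p_i$ is a linear combination of monomials of length at least $2$. So each $T_\beta$ is a combination of words of length at least $2$, and grouping these by their first letter gives (1). For (2), write $p\circ\kappa$, with $p\in P$ and $\kappa\in K$, as a combination of non-empty words applied to $\kappa$, and group them in the same way.
\end{proof}

Suppose that $\cP$ presents $A$, that $P$ as above is a subalgebra of $A$, and that $b=(b_{l\alpha})$ is a family of elements of $A$ indexed by $1\le l\le m$ and $\alpha\in\Lambda$. Choose representatives in $F$ for the $p_i$ and the $b_{l\alpha}$. We define $\cP[b]$ by adding to $\cP$ a set $Y$ of generators $y_{l\alpha}$, together with the relators
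\begin{equation}\label{relators}
s_{l\alpha}=y_{l\alpha}-\sum_{\beta}a_{\alpha\beta}\,y_{l\beta}-b_{l\alpha}.
\end{equation}
The linear part of $s_{l\alpha}$ is $y_{l\alpha}$ plus an element of $k^{(X)}$. When we apply $T_\alpha$ to \eqref{relators} and sum over $\alpha$, the new generators cancel by \eqref{syzygy}:
\begin{equation}\label{key}
\sum_\alpha T_\alpha s_{l\alpha}=-\sum_\alpha T_\alpha b_{l\alpha}\qquad\text{in }A+F(Y).
\end{equation}
The right hand side is therefore zero in the algebra presented by $\cP[b]$, although it is not one of the relators.

\begin{prop}\label{kill}
Let $\cP$ present $A$, and let $P$ be a finitely generated perfect subalgebra of $A$, generating the ideal $(P)$. There is a finite family $b$ in $P$ such that $\cP[b]$ presents $A/(P)$, with all the new generators equal to zero.
\end{prop}

\begin{proof}
By Lemma \ref{operators} we can write $p_l=\sum_\alpha T_\alpha b_{l\alpha}$ with $b_{l\alpha}\in P$, for $1\le l\le n$. In the algebra presented by $\cP[b]$, equation \eqref{key} gives $p_l=0$ for all $l$. Then all the $T_\alpha$ and $b_{l\alpha}$ vanish, and \eqref{relators} gives $y_{l\alpha}=0$. Conversely, the relators \eqref{relators} hold in $A/(P)$ when the $y_{l\alpha}$ are sent to zero.
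\end{proof}

For the rest of this section $k$ is a field and $\C=\Lie_k$. A Lie algebra is \emph{locally indicable} if it has no non-zero finitely generated perfect subalgebra. The next lemma will show that no identity survives once the subalgebras of Proposition \ref{kill} have been removed.

\begin{lemma}\label{cons}
Let $\fn$ be a locally indicable Lie algebra, and $\psi$ a map of free left $U(\fn)$-modules. If $k\otimes_{U(\fn)}\psi$ is injective, then so is $\psi$.
\end{lemma}

\begin{proof}
Fix bases of the two modules, and let $\psi(v)=0$. There are an integer $d$ and a finite family $(a_i)$ in $\fn$, with weights $w_i\in\{1,\dots,d\}$, such that each coordinate of $v$ is a linear combination of words in the $a_i$ of total weight at most $d$. The \emph{type} of the family is $(m_1,\dots,m_d)$, where $m_j$ counts the members of weight $j$. The lexicographic order on $\mathbb N^d$ is a well-order. Keeping $d$ fixed, we prove that $v=0$ by induction on the type, simultaneously for all $\fn$, $\psi$ and $v$.

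Let $\fs$ be the subalgebra generated by the $a_i$. If $\fs=0$, the coordinates of $v$ are scalars, and $v=0$ by the injectivity of $k\otimes\psi$. Assume then that $\fs\neq0$.

By the Poincar\'e--Birkhoff--Witt theorem there is a left $U(\fs)$-linear retraction $U(\fn)\to U(\fs)$ preserving the augmentation. Applying it to the entries of the matrix of $\psi$ gives a matrix over $U(\fs)$ with the same augmentation, which still annihilates $v$. We may thus suppose that $\fn=\fs$.

By local indicability there is a non-zero morphism $\lambda\colon\fs\to k$; let $\fm$ be its kernel. Among the $a_i$ with $\lambda(a_i)\neq0$ choose one, $x=a_{i_0}$, of least weight $w$. Then
\[
U(\fs)=\bigoplus_{j\geq0}U(\fm)x^j\qquad\text{and}\qquad k\otimes_{U(\fm)}U(\fs)=k[x].
\]
So $k\otimes_{U(\fm)}\psi$ is a map of free $k[x]$-modules which is injective modulo $x$. It is then injective, as one sees on dividing an element of its kernel by the largest possible power of $x$. Hence $\psi$, seen as a map of free $U(\fm)$-modules, satisfies the hypothesis of the lemma.

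For $i\neq i_0$ put $a_i'=a_i-\lambda(a_i)\lambda(x)^{-1}x\in\fm$, and consider the family
\[
(\ad x)^j a_i',\quad\text{of weight } w_i+jw\qquad(i\neq i_0,\ j\geq0,\ w_i+jw\le d).
\]
Since $w\le w_i$ whenever $\lambda(a_i)\neq0$, a word of weight at most $d$ in the $a_i$ is a combination of words of weight at most $d$ in $x$ and the $a_i'$. Now move every $x$ to the right, using $xa=ax+[x,a]$. This shows that the coordinates of $v$ over $U(\fm)$ are combinations of words of weight at most $d$ in the new family.

The new family has as many members as the old one in each weight below $w$, and one fewer in weight $w$. Its type is smaller, so that $v=0$ by induction.
\end{proof}

\begin{theorem}\label{main}
For a presentation $\cP$ of a Lie algebra $\fg$ over a field, the following conditions are equivalent:
\begin{enumerate}
\item $\cP$ is a subpresentation of an aspherical presentation;
\item there is a morphism $\varphi\colon\fg\to\fh$ such that $J_\varphi$ is injective.
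\end{enumerate}
Given $\varphi$ as in \textup{(2)}, the aspherical presentation can be chosen to present a quotient of $\fg$ through which $\varphi$ factors. If $K[\varphi]$ is locally indicable, then $\cP$ itself is aspherical.
\end{theorem}

\begin{proof}
Let $\cP$ lie in an aspherical presentation of $\fh$, and let $\varphi\colon\fg\to\fh$ be the induced morphism. Then $J_\varphi$ is a restriction of the Jacobian $J_{1_\fh}$ of the larger presentation, which is injective by Lemma \ref{linear}. So (1) implies (2).

Assume now (2), and suppose first that $\fn=K[\varphi]$ is locally indicable. The left $U(\fn)$-module $U(\fg)$ is free, and
\[
k\otimes_{U(\fn)}U(\fg)=U(\fg/\fn)\subseteq U(\fh).
\]
Thus $J_{1_\fg}$ is a map of free $U(\fn)$-modules, and $k\otimes_{U(\fn)}J_{1_\fg}$ is a restriction of $J_\varphi$. By Lemma \ref{cons} the map $J_{1_\fg}$ is injective, and $\cP$ is aspherical by Lemma \ref{linear}. This proves the last assertion.

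Suppose next that $K[\varphi]$ contains a non-zero finitely generated perfect subalgebra $P$. Proposition \ref{kill} gives a presentation $\cP[b]$ of $\fg/(P)$, and $\varphi$ induces $\varphi'\colon\fg/(P)\to\fh$. We claim that the Jacobian $J_{\varphi'}$ of $\cP[b]$ is injective.

If $p\in F(X)$ and $y$ is a new generator, then $\partial[p,z]/\partial y=p\,\partial z/\partial y$ for all $z$. Since $\varphi(P)=0$ and the $a_{\alpha\beta}$ have no constant term, the terms $a_{\alpha\beta}y_{l\beta}$ of \eqref{relators} contribute nothing to the new columns of $J_{\varphi'}$. With rows indexed by relators, we obtain
\[
J_{\varphi'}=\begin{pmatrix}J_\varphi&0\\ *&1\end{pmatrix},
\]
which is indeed injective.

We repeat this step transfinitely, taking unions at limit ordinals. At each stage we have a presentation containing $\cP$, of a quotient of $\fg$ through which $\varphi$ factors, and its Jacobian over $U(\fh)$ is injective. This last property passes to unions, because an element of a free module has finite support.

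The kernel of the quotient map from $\fg$ grows strictly at every successor stage, so the process must stop. When it does, the morphism to $\fh$ has a locally indicable kernel. The presentation reached is then aspherical, by the case treated first.
\end{proof}

\begin{coro}
Let $\cP$ be a presentation of a Lie algebra $\fg$ over a field.
\begin{enumerate}
\item If the linear parts of its relators are linearly independent, then $\cP$ lies in an aspherical presentation.
\item If $\cP$ lies in an aspherical presentation and $\fg$ is locally indicable, then $\cP$ is aspherical.
\end{enumerate}
\end{coro}

\begin{proof}
For (1) take $\fh=0$ in Theorem \ref{main}. For (2), note that subalgebras of $\fg$ are locally indicable.
\end{proof}

\section{Finite presentations of the zero algebra}

We return to an arbitrary $\C$ satisfying (O) and (S). A finite presentation $(X\mid R)$ will be called \emph{unimodular} if the linear parts of its relators form part of a basis of $k^{(X')}$, for some finite set $X'\supseteq X$. Over a field, this just means that they are linearly independent.

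\begin{theorem}\label{finite}
\begin{enumerate}
\item A finite presentation is a subpresentation of a finite aspherical presentation of the zero algebra if and only if it is unimodular.
\item If $\C$ contains a non-zero finitely generated perfect algebra, then some unimodular presentation is not aspherical.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemma \ref{linear}, a presentation of zero is aspherical precisely when the linear parts of its relators form a basis. This gives the ``only if'' part.

Conversely, let $\cP$ be unimodular. After adding finitely many generators and linear relators, we may suppose that the linear parts form a basis of $k^{(X)}$. The presented algebra $A$ is then finitely generated and perfect. Proposition \ref{kill}, with $P=A$, gives a finite presentation $\cP[b]$ of zero. Its linear parts still form a basis, so it is aspherical.

(2) Write each generator $x_i$ of the given perfect algebra as $q_i(x_1,\dots,x_n)$, with $q_i\in F^2$, and put $r_i=x_i-q_i$. Then $\cP=(x_i\mid r_i)$ presents a perfect algebra $A$, which is non-zero because it maps onto the given one.

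Take $P=A$, $m=1$ and $b=0$ in \eqref{relators}. The resulting presentation $\cP[0]$ is unimodular; we write $s_\alpha$ for its new relators, $F'$ for its free algebra and $C$ for its free crossed module. The algebra it presents retracts onto $A$, by $y_\alpha\mapsto0$, and hence acts on the adjoint module $V=A$.

By Lemma \ref{operators} there are $c_\alpha\in A$ with $\sum_\alpha T_\alpha c_\alpha\neq0$. Let $\theta\colon C\to V$ be the morphism of Lemma \ref{test} with
\[
\theta(e_{r_i})=0\qquad\text{and}\qquad\theta(e_{s_\alpha})=c_\alpha .
\]
Since $\theta$ is equivariant, $\partial(K[\theta])$ is an ideal of $F'$, and it contains the $r_i$. By \eqref{key} it then contains $\sum_\alpha T_\alpha s_\alpha$, which is therefore $\partial(c)$ for some $c\in K[\theta]$. The element $\sum_\alpha T_\alpha e_{s_\alpha}-c$ lies in $\pi(\cP[0])$, and its image under $\theta$ is $\sum_\alpha T_\alpha c_\alpha\neq0$.
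\end{proof}

\begin{coro}
Over any non-zero commutative ring, each of the categories of Lie, Leibniz, associative, commutative and Poisson algebras has a finite aspherical presentation with a non-aspherical subpresentation.
\end{coro}

\begin{proof}
In the first two cases $k^3$, with the cross product, is perfect. In the other cases so is $k$, with its multiplication and, for Poisson algebras, the zero bracket.
\end{proof}

\begin{example}
In $\Lie_k$ consider the generators $x,y,z,u,v,w$ and the relators
\begin{align*}
r_1&=x-[y,z], & s_1&=u+[z,v]-[y,w]-y,\\
r_2&=y-[z,x], & s_2&=v+[x,w]-[z,u],\\
r_3&=z-[x,y], & s_3&=w+[y,u]-[x,v].
\end{align*}
The Jacobi identity gives
\[
[x,s_1]+[y,s_2]+[z,s_3]=[r_1,u]+[r_2,v]+[r_3,w]-[x,y].
\]
The relators thus force $[x,y]=0$, then $z=x=y=0$, and finally $u=v=w=0$. Their linear parts form a basis, so this presentation is aspherical.

In the subpresentation $(x,y,z\mid r_1,r_2,r_3)$, the element
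\[
[x,e_{r_1}]+[y,e_{r_2}]+[z,e_{r_3}]
\]
lies in $K[\partial]$, again by the Jacobi identity. Apply Lemma \ref{test} to $V=k^3$, with the cross product action and $(v_{r_1},v_{r_2},v_{r_3})=(y,0,0)$. Our element is sent to $[x,y]=z\neq0$, so it is not in the Peiffer commutator.
\end{example}

\begin{rem}
Condition (UA), and with it the Peiffer calculus of \cite{CDGM}, is therefore not enough to give a positive answer to Whitehead's question. The argument does not carry over to groups, since the cancellation in \eqref{key} uses the commutativity of addition.
\end{rem}

\section{Hopf formula and retracts}

Over the base $B=0$, the Hopf formula of \cite{CDGM} for an algebra $P=F/K$, with $F$ free, reduces to the classical one:
\[
H_2(P)\cong\frac{K\cap F^2}{[K,F]}.
\]
It allows us to impose relations by means of \eqref{key} without killing the whole algebra.

\begin{prop}\label{retract}
Let $P$ be a finitely presented perfect algebra with $H_2(P)=0$. Then $P$ is a retract of an algebra presented by a subpresentation of a finite aspherical presentation of zero.
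\end{prop}

\begin{proof}
Write $P=F/K$, with $F$ free on $x_1,\dots,x_n$ and $K$ finitely generated as an ideal. As $P$ is perfect, $K$ contains elements $r_i=x_i-q_i$ with $q_i\in F^2$. Every element of $K$ is a linear combination of the $r_i$ modulo $K\cap F^2$, which equals $[K,F]$ by hypothesis. So $K$ is generated by the $r_i$ and finitely many elements $\rho_l\in[K,F]$.

Let $A$ be the perfect algebra presented by $\cP=(x_i\mid r_i)$. By Lemma \ref{operators}, in $A$ we have $\rho_l=\sum_\alpha T_\alpha b_{l\alpha}$, with $b_{l\alpha}$ in the image of $K$. Let $L$ be presented by $\cP[b]$.

By \eqref{key} the $\rho_l$ vanish in $L$, which gives a morphism $P\to L$. Since the $b_{l\alpha}$ vanish in $P$, sending the $y_{l\alpha}$ to zero defines a retraction $L\to P$. Finally, $\cP[b]$ is unimodular, and Theorem \ref{finite} applies.
\end{proof}

\begin{example}
Every finite-dimensional semisimple Lie algebra $P$ over a field of characteristic zero satisfies the hypotheses, and has $H_n(P)\neq0$ for $n=\dim P$. The corresponding retraction gives $H_n(L)\neq0$. A Lie algebra with an aspherical presentation has cohomological dimension at most $2$, by Lemma \ref{linear}. For those given by subpresentations of finite aspherical presentations there is thus no bound at all.
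\end{example}

\section{Non-singular systems of equations}

A finite family $(s_j)$ in $A+F(Y)$, with $Y$ finite, is a \emph{non-singular system} over $A$ if the linear parts of its image in $F(Y)$ form part of a basis of $k^{(Y)}$. It has a solution in an algebra containing $A$ exactly when the morphism
\begin{equation}\label{solve}
A\longrightarrow (A+F(Y))/(s_j)
\end{equation}
is injective.

For groups, Howie \cite{Ho1} proved that non-singular systems over locally indicable groups can be solved, and conjectured that this holds over all groups; a proof has been announced in \cite{OA}. Non-singular equations over Lie algebras are studied in \cite{KMO}. For algebras the conjecture fails.

\begin{theorem}\label{equations}
\begin{enumerate}
\item Every finitely generated perfect subalgebra of $A$ lies in the kernel of \eqref{solve} for some non-singular system.
\item If $A=\fg$ is a Lie algebra over a field, the kernel of \eqref{solve} is contained in a perfect ideal of $\fg$, for every non-singular system.
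\end{enumerate}
In particular, a finite-dimensional Lie algebra $\fg$ is solvable if and only if every non-singular system over $\fg$ has a solution in a Lie algebra containing $\fg$.
\end{theorem}

\begin{proof}
For (1), take the system \eqref{relators} of Proposition \ref{kill}.

For (2), put $E=\fg+F(Y)$. Let $N/(s_j)$ be the largest perfect ideal of $E/(s_j)$, and let $\fh=E/N$. Then $\fh$ has no non-zero perfect ideal, so its transfinite derived series ends at zero. A perfect subalgebra lies in every term of this series, hence $\fh$ is locally indicable.

The ideal $\fk=\fg\cap N$ contains the kernel of \eqref{solve}, and we show that it is perfect. Since $E$ is a coproduct, the target of \eqref{magnus} decomposes as
\[
U(\fh)\otimes_{U(E)}I(E)\cong\big(U(\fh)\otimes_{U(\fg)}I(\fg)\big)\oplus U(\fh)^{(Y)}.
\]
Let $J$ be the matrix whose rows are the second components of the elements $1\otimes s_j$. Its augmentation is the matrix of linear parts of the system, so $J$ is injective by Lemma \ref{cons}.

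Let $b\in\fk$. As $N=(s_j)+N^2$, we have $1\otimes b=\sum_ju_j\otimes s_j$ for some $u_j\in U(\fh)$. The second component of $1\otimes b$ is zero, so all the $u_j$ vanish, and $1\otimes b=0$ in $U(\fh)\otimes_{U(\fg)}I(\fg)$. Now $U(\fh)$ is a free right $U(\fg/\fk)$-module, so $1\otimes b$ already vanishes in $U(\fg/\fk)\otimes_{U(\fg)}I(\fg)$. By \eqref{magnus}, applied to the ideal $\fk$ of $\fg$, we get $b\in\fk^2$.

The last assertion follows, because a finite-dimensional Lie algebra is solvable precisely when it has no non-zero perfect ideal.
\end{proof}

By (1), local indicability is necessary for all non-singular systems over a Lie algebra to have solutions. We do not know whether it is also sufficient in infinite dimension.

\end{document}
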